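\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,url}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\Db}{{\overline D}}
\newcommand{\dvs}{\operatorname{div}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gu}{{\mathfrak u}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sh}{{\text{\rm sh}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}%
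                       {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title[Minimisation in polynomial time]%
{Minimisation of $n$-coverings of elliptic curves in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a genus one normal curve of degree $n \ge 3$ over a number
field can be minimised at a given prime in deterministic polynomial time.
The degree is part of the input, and there is no hypothesis on solubility
or on the residue characteristic. For an everywhere locally soluble curve
over $\Q$ we compute a global minimal model in polynomial time, given the
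minimal discriminant of the Jacobian but not its factorisation. The
underlying existence theorem holds over every discrete valuation ring.
\end{abstract}

\maketitle
\renewcommand{\theenumi}{\roman{enumi}}

\section*{Introduction}

Let $E$ be an elliptic curve over a number field. For $n \ge 3$, each
element of its $n$-Selmer group is represented by a genus one normal
curve $C \subset \PP^{n-1}$ of degree $n$. To {\em minimise} $C$ is to
choose co-ordinates in which it has integral equations whose discriminant
is as small as possible.

Cremona, Fisher and Stoll \cite{CFS} treated degrees up to $4$, and Fisher
\cite{F3} treated degree $5$. They work over a discrete valuation field
with perfect residue field. They give algorithms, and prove that the
minimal discriminant of $E$ is attained if $C$ has a point over an
unramified extension. For $n>5$ an ad hoc procedure is described in
\cite{F2}. Radi\v{c}evi\'c \cite{Rad} defined models of higher degree by
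means of free resolutions. Using unprojection from local points, he proved
that an everywhere locally soluble curve of odd degree over $\Q$ has an
integral model with the minimal invariants of $E$.

We give a minimisation algorithm for all degrees at once, whose running
time is polynomial in the length of the input, and so in particular in $n$
(Theorem~\ref{thm:local}). It applies to insoluble curves, including at
primes dividing $n$. We then show that an everywhere locally soluble curve
over $\Q$ can be minimised at all primes simultaneously without knowing at
which primes the work has to be done (Theorem~\ref{thm:global}). By
contrast, the algorithms of \cite{CFS} and \cite{F3} are run at each prime
factor of the discriminant. Along the way we extend the minimisation
theorem \cite[Theorem 2.1]{F3} to all $n \ge 3$ and all residue fields
(Theorem~\ref{thm:exist}). We have not optimised or implemented the
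algorithms, and we do not discuss reduction.

Our proofs use the orders cut out by hyperplane sections, following
Casnati and Ekedahl \cite{CE} and Fisher and Radi\v{c}evi\'c \cite{FR}.
They also use the minimal regular model, whose relation to minimisation
was studied for $n \le 4$ by Sadek \cite{Sa}. The global algorithm relies
on the tame orders of Buchmann and Lenstra \cite{BL}.

\section{Genus one models}
\label{sec:models}

Let $R$ be a discrete valuation ring, with field of fractions $K$,
normalised valuation $v$, uniformiser $\pi$ and arbitrary residue field
$k$. Its strict Henselisation is $R^\sh$, with field of fractions $K^\sh$.

Let $C \subset \PP^{n-1}$ be a genus one normal curve of degree $n \ge 3$
over $K$, with Jacobian $E$. Choose a basis $x_1,\ldots,x_n$ for
$V = H^0(C,\OO(1))$ and put $S = K[x_1,\ldots,x_n]$. The homogeneous
co-ordinate ring of $C$ has a minimal free resolution of the shape
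\begin{equation}
\label{res}
0 \to S(-n) \to S(-n+2)^{b_{n-3}} \to \cdots \to S(-3)^{b_2}
\to S(-2)^{b_1} \to S ;
\end{equation}
see \cite[Section 3]{Rad}. For $n=3$ this means $0 \to S(-3) \to S$.

A {\em genus one model} $\Phi$ for $C$ is a basis for $V$ together with the
matrices of such a resolution. It is {\em integral} if the matrices have
coefficients in $R$, and {\em flat} if in addition~(\ref{res}) remains
exact mod $\pi$. The {\em lattice} of $\Phi$ is
$\Lambda = \sum R x_i \subset V$. We write
$\Lambda^i \subset H^0(C,\OO(i))$ for the $R$-span of all products of $i$
elements of $\Lambda$. A flat model is the minimal resolution of the
Gorenstein ring $\bigoplus \Lambda^i$ over $R[x_1,\ldots,x_n]$. It is
therefore self-dual, and determined up to isomorphism by $\Lambda$. In this
case we call $\Lambda$ a {\em flat lattice}. Flatness of a lattice can be
checked over $R^\sh$.

The resolution gives an isomorphism
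\[ \varepsilon : H^1(C,\OO_C) \longrightarrow
H^{n-1}(\PP^{n-1},\OO(-n)) = K \cdot (x_1 \cdots x_n)^{-1} \cong K. \]
By Serre duality $\varepsilon$ is a regular differential $\omega_\Phi$ on
$C$. For any non-zero regular differential $\omega$, let
$\Delta(C,\omega) \in K^\times$ be the discriminant of a Weierstrass
equation for $(C,\omega)$ over $\overline K$, as in \cite[Section 2]{F1}.
Then $\Delta(C,\omega/c) = c^{12} \Delta(C,\omega)$. We put
$\Delta(\Phi) = \Delta(C,\omega_\Phi)$.

\begin{Remark}
\label{rem:classical}
A ternary cubic, a pair of quadrics, or a $5 \times 5$ alternating matrix
of linear forms gives a model in our sense, namely its Koszul or Pfaffian
complex. Let $\Z[X_n]$ be the polynomial ring in the coefficients and
$\Delta$ the classical discriminant. Over $\Z[X_n][1/\Delta]$ the generic
model defines a smooth curve on which $\omega_\Phi$ is nowhere zero, so
$\Delta(\Phi)$ is a unit in this ring. It has the same degree as $\Delta$,
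and $\Delta$ is irreducible by the results of \cite[Section 4]{F1}. Hence
$\Delta(\Phi) = \pm \Delta$. Conversely every flat model of degree
$n \le 5$ is isomorphic over $R$ to one of these complexes. For $n=5$ this
is the structure theorem for Gorenstein ideals of codimension $3$ in
\cite{BE}. So for $n \le 5$ our theorems apply to the models of \cite{CFS}
and \cite{F3}.
\end{Remark}

Let $h \in V$ have divisor $D$ \'etale over $K$. Dividing by powers of $h$
we identify $H^0(C,\OO(i))$ with the Riemann--Roch space $\LL(iD)$. Let
$L = H^0(D,\OO_D)$, and let $\widetilde B$ be the integral closure of $R$
in $L$. For an $R$-order $B \subset L$ we put
\[ B^\vee = \{ \rho \in L : \Tr(\rho B) \subset R \}, \qquad
B^\vee_0 = \{ \rho \in B^\vee : \Tr \rho = 0 \}. \]
Thus $B^\vee_0$ is dual to $B/R$, and $B$ is Gorenstein if and only if
$B^\vee$ is invertible. Taking residues along $D$, the map
$g \mapsto \Res(g\omega)$ identifies $\LL(D)/K$ with the elements of trace
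zero in $L$.

The first lemma is contained in \cite[Theorem 2.1]{CE}.

\begin{Lemma}
\label{lem:ce}
Let $B$ be a Gorenstein order, $I = B^\vee$ and $I_0 = B_0^\vee$. Then
$BI_0 = I$. The ring
$T_B = R \oplus I_0 \oplus I^2 \oplus I^3 \oplus \cdots$ is generated in
degree $1$, and its minimal resolution over $\Sym I_0$ has the
shape~(\ref{res}).
\end{Lemma}
\begin{Proof}
By Nakayama's lemma and base change we may replace $R$ by an infinite
field $k$. Then $I$ is the dual of $B$, and $I_0$ consists of the
functionals killing $1$. The orthogonal of $BI_0$ is an ideal contained
in $k$, so is zero. Hence $BI_0 = I$, and $I_0$ contains a generator
$\lambda$ of $I$. Dividing by $\lambda$ identifies $I$ with $B$, and $I_0$
with $U = \ker \lambda$. The form $\lambda(ab)$ on $B$ is non-degenerate
with $U^\perp = k$, and so induces a non-degenerate form on $U/k \ne 0$.
Therefore $U^2 = B$, and $T_B/\lambda T_B = k \oplus U/k \oplus B/U$ is
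Gorenstein with Hilbert function $1,n-2,1$. Since $\lambda$ is not a zero
divisor, the resolution is self-dual of length $n-2$, with last term
generated in degree $n$. This forces the shape~(\ref{res}).
\end{Proof}

The next lemma is related to the construction of rings from resolutions in
\cite{FR}.

\begin{Lemma}
\label{lem:res}
Let $\Phi$ be an integral model with lattice $\Lambda$, and suppose
$h \in \Lambda \setminus \pi\Lambda$. Let $\Spec B$ be the closure of $D$
in $\PP^{n-1}_R$. Viewing $\Lambda$ in $\LL(D)$, we have
$B_0^\vee \subset \Res(\Lambda\, \omega_\Phi)$. Equality holds if the
restriction of $\Phi$ to $H = \{h=0\} \cong \PP^{n-2}_R$ resolves
$\OO_{\Spec B}$.
\end{Lemma}
\begin{Proof}
Let $G$ be the complex of sheaves on $H$ obtained from $\Phi$. The sheaves
$\OO_H(-j)$ for $1 \le j \le n-2$ have no cohomology. So projection to the
last term of $G$ gives an exact sequence
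\[ 0 \to R \to {\mathbb H}^0(H,G) \to H^{n-2}(H,\OO(-n)) \to 0, \]
in which the right hand module is dual to $\Lambda/Rh$. Over $K$ the
complex $G$ resolves $\OO_D$, so we obtain a perfect pairing
$L/K \times V/Kh \to K$. The augmentation $G \to \OO_{\Spec B}$ maps
${\mathbb H}^0(H,G)$ into $B$. Hence the dual of $\Lambda/Rh$ is contained
in $B/R$, with equality if $G$ is a resolution.

It remains to identify the pairing. Its value at $(a,f)$ is the image of
$af \in H^0(\OO_D(1))$ in $H^{n-2}(H_K,\OO(1-n))$. The connecting map for
multiplication by $h$ is an isomorphism
$H^{n-2}(H,\OO(1-n)) \to H^{n-1}(\PP^{n-1}_R,\OO(-n))$, and connecting maps
commute up to sign with projection to the last term. So up to a fixed unit
the value is $\varepsilon(\partial(af))$, where
$\partial : H^0(\OO_D(1)) \to H^1(\OO_C)$. By the description of Serre
duality in terms of residues, this is $\pm \Tr(a \Res(f\omega_\Phi/h))$.
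\end{Proof}

\begin{Definition}
\label{def:W}
A lattice $\Lambda \subset \LL(D)$ is a {\em Weierstrass lattice} for
$\omega$ if
\begin{enumerate}
\item $\Lambda^i \cap \LL((i-1)D) = \Lambda^{i-1}$ for $i=1,2,3$, where
$\Lambda^0 = R$, and
\item $\Res(\Lambda\,\omega) = B_0^\vee$ for some Gorenstein order
$B \subset L$.
\end{enumerate}
\end{Definition}

\begin{Lemma}
\label{lem:W}
A Weierstrass lattice for $\omega$ is the lattice of a flat model $\Phi$
with $\omega_\Phi = \omega$, and satisfies Definition~\ref{def:W}(i) for
all $i \ge 1$. On the closure $\CC \subset \PP^{n-1}_R$ of $C$, the
hyperplane section $h=0$ is $\Spec B$, and $\omega$ generates the
dualising sheaf.
\end{Lemma}
\begin{Proof}
Choose local parameters $z$ with $dz = \omega$ at the points of $D$. The
{\em leading coefficient} of $g \in \LL(iD)$ is the coefficient of
$z^{-i}$, viewed in $L$. Let $T = \bigoplus \Lambda^i$. Leading
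coefficients define a surjection $T/hT \to T_B$, which is bijective in
degrees at most $3$. By Lemma~\ref{lem:ce} the relations of $T_B$ are
generated in these degrees, so $T/hT = T_B$. Now $h,\pi$ is a regular
sequence on $T$, and so the minimal resolution of $T$ is a flat model
$\Phi$. Lemma~\ref{lem:res} gives
$\Res(\Lambda\,\omega_\Phi) = B_0^\vee$. Hence $\omega_\Phi/\omega$ is a
unit, which we absorb into the last matrix. By self-duality the dualising
sheaf of $\CC$ is trivial. Its module of sections is dual to
$H^1(\CC,\OO)$, and so is $R\,\omega_\Phi$.
\end{Proof}

\begin{Remark}
\label{rem:start}
Weierstrass lattices of large discriminant are easy to find. Given $\omega$
and a Gorenstein order $B$, choose $g_1,\ldots,g_{n-1} \in \LL(D)$ so that
the $\Res(g_j\omega)$ are a basis for $B_0^\vee$. For $i = 2,3$ take a basis
for the forms of degree $i$ over $R$ that vanish at these residues.
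Evaluated at the $g_j$, each form gives an element of $\LL((i-1)D)$, which
we write as a polynomial of degree less than $i$ in the $g_j$. If
$c \in R$ is a common denominator for these polynomials then
$R + c \sum R g_j$ is a Weierstrass lattice for $\omega/c$. The same
construction works over $\Z$.
\end{Remark}

\section{Minimisation theorems}
\label{sec:T}

The {\em level} $\ell(\Phi) \in \Z$ is defined by
$v(\Delta(\Phi)) = v(\Delta_E) + 12 \ell(\Phi)$, where $\Delta_E$ is the
minimal discriminant of $E$. An integral model is {\em minimal} if no
integral model for $C$, flat or not, has smaller level. We use the same
words for flat lattices.

\begin{Theorem}
\label{thm:exist}
Let $R$ be any discrete valuation ring, and let $n \ge 3$.
\begin{enumerate}
\item If $\Phi$ is an integral model for $C$ then $v(\Delta(\Phi)) \ge 0$,
and $C$ has a flat model of the same level. In particular $C$ has a flat
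minimal model.
\item If $C(K^\sh) \ne \emptyset$ then the minimal level is $0$.
\end{enumerate}
\end{Theorem}

In our algorithms $C$ is given by a basis for the quadrics containing it,
or by a cubic if $n=3$. The output is a basis for a flat lattice, that is,
a change of co-ordinates. Integral equations are then found by saturation.
We do not write down the rest of~(\ref{res}), since the $b_i$ grow
exponentially with $n$.

\begin{Theorem}
\label{thm:local}
There is a deterministic polynomial time algorithm that, given a number
field $K$, a prime $\gp$ of $K$, and a genus one normal curve $C$ over $K$
of any degree $n \ge 3$, computes a lattice that is flat and minimal
at~$\gp$.
\end{Theorem}

\begin{Theorem}
\label{thm:global}
There is a deterministic polynomial time algorithm that, given an
everywhere locally soluble genus one normal curve $C$ over $\Q$ of any
degree $n \ge 3$, and the minimal discriminant $\Delta_E$ of its Jacobian,
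computes a $\Z$-lattice that is flat and of level $0$ at every prime.

For an arbitrary $C$ over $\Q$ it computes a $\Z$-lattice that is flat and
minimal at every prime, if it is also given the primes $p$ with
$C(\Q_p) = \emptyset$.
\end{Theorem}

In the first part of Theorem~\ref{thm:global} the output has the same
invariants as a global minimal Weierstrass equation for $E$. To dispense
with $\Delta_E$ as input, even for $n=3$, one would therefore have to
minimise $y^2 = x^3 + a$, and so find the largest sixth power dividing an
integer $a$. We know of no polynomial time method for this.

We prove Theorem~\ref{thm:exist} in this section, Theorem~\ref{thm:local} in
Sections~\ref{sec:alg} and~\ref{sec:insol}, and Theorem~\ref{thm:global} in
Section~\ref{sec:global}.

By a {\em surface} we mean a normal flat projective $R$-scheme $Y$ with
generic fibre $C$. Its {\em components} are the irreducible components
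$\Gamma$ of $Y_k$. Each defines a valuation $\nu_\Gamma$ on $K(C)$, scaled
so that $\nu_\Gamma(\pi)=1$. We write $\Db$ for the closure of $D$ in $Y$,
and $\dvs_Y(\omega)$ for the divisor of $\omega$ as a rational section of
the relative dualising sheaf $\omega_Y$.

We use the following standard facts from \cite[Chapter 9]{Liu}. There is a
minimal regular surface $X$, and its formation commutes with passage to
$R^\sh$. The intersection form on vertical divisors of a regular surface
is negative semi-definite, with kernel the rational multiples of the
fibre. Since $C$ has genus one, $\omega_X$ has degree $0$ on each
component, and so $\dvs_X(\omega)$ is a rational multiple of $X_k$. Blowing
up a closed point on a regular surface does not change $H^1(\OO_Y)$ or
$H^1(\omega_Y)$, and replaces $\dvs_Y(\omega)$ by its pull-back plus the
exceptional curve.

We also need a well known vanishing theorem of Ramanujam type.

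\begin{Lemma}
\label{lem:van}
Let $\MM$ be a line bundle on a regular surface $Y$, of positive degree on
$C$ and non-negative degree on each component. Then
$H^1(Y,\omega_Y \otimes \MM) = 0$.
\end{Lemma}
\begin{Proof}
By Nakayama's lemma and duality it suffices to show that
$H^0(Y_k,\MM^{-1}) = 0$. Given a non-zero section, write $Y_k = Z_1 + Z_2$
with $Z_1 \ge 0$ a maximal subdivisor on which it vanishes. It induces a
non-zero section of $\MM^{-1}(-Z_1)$ on each component of $Z_2 \ne 0$.
Hence $\MM \cdot Z_2 \le -Z_1 \cdot Z_2 = Z_2^2 \le 0$. So $Z_2^2 = 0$, and
$Z_2$ is a multiple of the fibre. But then $\MM \cdot Z_2 > 0$.
\end{Proof}

If $Y$ is regular then $\Db = \Spec B_Y$ with $B_Y$ a Gorenstein order.
Adjunction and Lemma~\ref{lem:van} give an exact sequence
\begin{equation}
\label{adj}
H^0(Y,\omega_Y(\Db)) \stackrel{\Res}{\longrightarrow} B_Y^\vee
\stackrel{\partial}{\longrightarrow} H^1(Y,\omega_Y) \longrightarrow 0.
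\end{equation}
Over $K$ the map $\partial$ is the trace. So $(B_Y)^\vee_0$ maps onto the
torsion submodule of $H^1(Y,\omega_Y)$.

\begin{Definition}
A non-zero regular differential $\omega$ on $C$ is {\em admissible} if
$\dvs_X(\omega) \le 0$ and the map $H^1(X,\omega_X) \to H^1(X,\OO_X)$ induced
by dividing by $\omega$ kills the torsion submodule.
\end{Definition}

This can be checked over $R^\sh$. If $\omega$ is admissible then so is
$\omega/\pi$.

\begin{Lemma}
\label{lem:nec}
If $\Phi$ is an integral model then $\omega_\Phi$ is admissible.
\end{Lemma}
\begin{Proof}
We may assume $R = R^\sh$, so that $k$ is infinite. Let $\Lambda$ be the
lattice of $\Phi$ and $\omega = \omega_\Phi$. Blow up closed points on $X$
until the map to $\PP^{n-1}_R$ becomes a morphism $Y \to \PP^{n-1}_R$. Choose
$h \in \Lambda$ not vanishing on any component of $Y$. Adding an element of
$\pi\Lambda$, we may assume by Bertini's theorem that its divisor $D$ is
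\'etale. Then $\Lambda \subset H^0(Y,\OO(\Db))$, and $B_Y$ contains the
order $B$ of Lemma~\ref{lem:res}. So each $\rho \in (B_Y)^\vee_0$ is
$\Res(g\omega)$ for some $g \in H^0(Y,\OO(\Db))$.

If $\dvs_X(\omega)$ were a positive multiple of $X_k$ then $\omega$ would
vanish at every point of $Y_k$. These residues could not then generate
$B_Y^\vee$, contrary to Lemma~\ref{lem:ce}. So $\dvs_X(\omega) \le 0$.

Each torsion element of $H^1(X,\omega_X) = H^1(Y,\omega_Y)$ is
$\partial \rho$ with $\rho = \Res(g\omega)$ as above. Its image in
$H^1(X,\OO_X)$ is the coboundary of the polar part of $g$. This is zero
since $g \in H^0(X,\OO(\Db))$.
\end{Proof}

Now fix any \'etale hyperplane section $D$, and let $\omega$ be admissible.
Starting with $Y = X$, put $Z = -\dvs_Y(\omega) \ge 0$, and blow up a point
of $\Db \cap Z$ for as long as there is one. Each step keeps $Z$ effective
and decreases $\Db \cdot Z$. So after at most $\Db \cdot Z$ steps we reach a
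regular surface $Y(\omega)$ on which $Z \ge 0$ is disjoint from $\Db$. We
put
\[ \Lambda(\omega) = H^0(Y(\omega),\OO(\Db)), \qquad
A(\omega) = H^0(Y(\omega) \setminus \Db,\OO). \]

\begin{Lemma}
\label{lem:suff}
Let $\omega$ be admissible and $Y = Y(\omega)$.
\begin{enumerate}
\item $\Lambda(\omega)$ is a Weierstrass lattice for $\omega$, with order
$B_Y$. It generates $\OO(\Db)$, and
$\Lambda(\omega)^i = H^0(Y,\OO(i\Db))$ for all $i \ge 0$.
\item Let $Y'$ be any surface, regular along $\Db$, such that
$-\dvs_{Y'}(\omega)$ is effective and disjoint from $\Db$. Then
$H^0(Y' \setminus \Db,\OO) = A(\omega)$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
(i) Let $I = B_Y^\vee$. If $\rho \in I_0$ then $\partial\rho$ is torsion, so
the polar part $\rho/\omega$ has zero coboundary in $H^1(Y,\OO_Y)$. It
therefore comes from an element of $\Lambda(\omega)$. Since $\omega$
generates $\omega_Y$ along $\Db$, the leading coefficients of
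$H^0(Y,\OO(i\Db))$ lie in $I^i$. So $\Res(\Lambda(\omega)\,\omega) = I_0$.
The remaining statements follow from Lemma~\ref{lem:ce} and induction
on $i$.

(ii) We claim that $H^0(Y' \setminus \Db,\OO)$ consists of the functions $g$
regular on $C \setminus D$ such that $\nu_\Gamma(g) \ge 0$ for every
component $\Gamma$, of any surface, along which $\omega$ has order at most
$0$. The components of $Y'$ are among these $\Gamma$. Conversely no such
$\nu_\Gamma$ is centred at a closed point of $\Db \subset Y'$, since $Y'$ is
regular and $\omega$ is a generator there. This proves the claim, which
describes the ring independently of $Y'$.
\end{Proof}

\begin{ProofOf}{Theorem~\ref{thm:exist}}
By Lemmas~\ref{lem:W}, \ref{lem:nec} and~\ref{lem:suff}, the differentials of
integral models, the differentials of flat models, and the admissible
differentials are the same.

For (ii) we may therefore assume $R = R^\sh$ and $C = E$. The differential
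$\omega_E$ of a minimal Weierstrass equation generates $\omega_X$, by
\cite[Theorem 9.4.35]{Liu}. The sequence~(\ref{adj}), with $D$ replaced by a
rational point, shows that $H^1(X,\omega_X)$ is cyclic. It has rank $1$, so
is torsion free. Hence $\pi^{-\ell}\omega_E$ is admissible if and only if
$\ell \ge 0$.

Finally, an integral model remains integral over a finite separable
extension where $C$ has a point. So $v(\Delta(\Phi)) \ge 0$ by (ii).
\end{ProofOf}

We record two further facts for use in the algorithms.

\begin{Lemma}
\label{lem:slope}
If $\Gamma$ and $\Gamma'$ are intersecting components of a regular surface,
and $0 \ne g \in \LL(D)$, then $|\nu_\Gamma(g) - \nu_{\Gamma'}(g)| \le n$.
\end{Lemma}
\begin{Proof}
Let the fibre be $\sum m_i \Gamma_i$, and write
$\dvs(g) = \Db' - \Db + \sum a_i m_i \Gamma_i$ where
$a_i = \nu_{\Gamma_i}(g)$. Suppose $\nu_\Gamma(g) < \nu_{\Gamma'}(g)$ and let
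$J = \{ i : a_i \le \nu_\Gamma(g) \}$. Intersecting with
$\sum_{i \in J} m_i \Gamma_i$ gives
\[ \sum_{i \in J,\, j \notin J} (a_j - a_i)\, m_i m_j\, \Gamma_i \cdot \Gamma_j
= (\Db - \Db') \cdot \sum_{i \in J} m_i \Gamma_i \le n, \]
and every term on the left is non-negative.
\end{Proof}

\begin{Lemma}
\label{lem:sigma}
Suppose $C(K^\sh) \ne \emptyset$, and let $\Sigma$ be a non-empty set of
components of $X$. Then
$\Lambda_\Sigma = \{ g \in \LL(D) : \nu_\Gamma(g) \ge 0
\text{ for all } \Gamma \in \Sigma \}$ is a flat lattice of level $0$.
\end{Lemma}
\begin{Proof}
It is a lattice by Lemma~\ref{lem:slope}. It is the module of sections of
$\OO(\Db)$ on an open subset of $X$, so by flat base change we may assume
$R = R^\sh$. Choose $g \in \Lambda_\Sigma$ that minimises $\nu_\Gamma$ on
$\Lambda_\Sigma$ for every component $\Gamma$ of $X$, and such that the
divisor $D' = D + \dvs(g)$ on $C$ is \'etale. Then
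$g^{-1}\Lambda_\Sigma = H^0(X,\OO(\Db'))$. This is the lattice
$\Lambda(\omega_E)$ for the hyperplane section $D'$.
\end{Proof}

\section{Minimisation algorithms}
\label{sec:alg}

In this section and the next, $K$ is a number field and $R$ is its local
ring at $\gp \mid p$. By ``compute'' we mean compute in deterministic
polynomial time.

We may factor polynomials and solve linear equations over number fields. We
may also compute $p$-maximal orders, the radical of $p$ in an order, and
sums, products, intersections and quotients of modules. See \cite{BL} and
\cite{Len}. None of this involves factoring polynomials mod $p$. We
represent an $R$-lattice by a $\Z$-module that generates it, kept in
Hermite normal form.

Arithmetic on $C$ reduces to these operations. One of the forms
$\sum t^{i-1} x_i$ with $1 \le t \le n^2$ has no zero on $C$ in common with
$x_1$. At most $2n$ members of the resulting pencil are non-reduced. So we
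find a basis $h,h'$ of the pencil such that $h$ has \'etale divisor $D$.
The homogeneous co-ordinate ring is free over $K[h,h']$ on generators of
degree at most $2$, and linear algebra in degrees at most $4$ gives its
multiplication table. This presents $K(C)$ as an extension of $K(h'/h)$ of
degree $n$. By linear algebra and factorisation we may then compute a
regular differential (see \cite[Section 2]{F1}), residues, and the zeros of
a section of $\OO(i)$ for $i$ polynomially bounded. Given an algebraic point
$P$ we may likewise compute $\LL(3P)$, and hence the invariants of
$(C,\omega)$ and an isomorphism $C \cong E$ over $K(P)$. Tate's algorithm
\cite[Chapter IV]{Sil} gives a minimal Weierstrass equation for $E$ at $\gp$.

We start by applying Remark~\ref{rem:start} with $B = \widetilde B$. This
gives a Weierstrass lattice $\Lambda_1$ for an admissible differential
$\omega_1$. We put $\delta = v(\Delta(C,\omega_1))$ and $N = n^2\delta$.
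These numbers are polynomially bounded, because $\Delta(C,\omega_1)$ can be
computed.

\begin{Lemma}
\label{lem:bound}
We have $\Lambda_1 = \Lambda(\omega_1)$. The following lattices lie between
$\Lambda_1$ and $\pi^{-N}\Lambda_1$.
\begin{enumerate}
\item The lattices $\Lambda(\pi^i\omega_1)$, for $i \ge 0$ with
$\pi^i\omega_1$ admissible.
\item The lattices $\Lambda_\Sigma$, if $C(K^\sh) \ne \emptyset$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
The scheme $\CC$ in Lemma~\ref{lem:W} is Cohen--Macaulay. It is regular
along the ample divisor $\Spec \widetilde B$, which meets every component
of the special fibre. So $\CC$ is normal, and Lemma~\ref{lem:suff}(ii) gives
$\bigcup \Lambda_1^i = A(\omega_1)$. Intersecting with $\LL(D)$ gives
$\Lambda_1 = \Lambda(\omega_1)$.

In (i) we have $12 i \le \delta$ by Theorem~\ref{thm:exist}, and
$Y(\omega_1)$ is obtained from $Y(\pi^i\omega_1)$ by at most $ni$ blow-ups.
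In (ii) we have $X = Y(\pi^i\omega_1)$ where $\delta = v(\Delta_E) + 12i$.
By Ogg's formula \cite[Chapter IV]{Sil}, $X$ has at most $v(\Delta_E)+1$
components, and so $Y(\omega_1)$ has at most $n\delta+1$. In both cases
the lattice contains $\Lambda_1$, and each component of $Y(\omega_1)$ is
joined by a chain of at most $n\delta$ steps to one where all elements of
the lattice have non-negative valuation. Now use Lemma~\ref{lem:slope}.
\end{Proof}

We need two operations on lattices. Let $M \subset \LL(iD)$ be a lattice,
where $i = 1$ or $2$, and let $d = in$. For $f \in \LL(iD)$ and
$Q \in C(\overline K_\gp)$ we put
\[ v_M(f,Q) = v(f(Q)) - \min_{f' \in M} v(f'(Q)), \]
the values being taken in any trivialisation of $\OO(iD)$ at $Q$. We define
\begin{align*}
\rad M &= \{ f \in M : v_M(f,Q) > 0 \text{ for all } Q \}, \\
\widehat M &= \{ f \in \LL(iD) : v_M(f,Q) \ge 0 \text{ for all $Q$ with }
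v_M(1,Q) = 0 \},
\end{align*}
the second only when $1 \in M$. Thus $\rad M$ consists of the linear forms
vanishing on the reduced special fibre of the closure of $C$ in
$\PP^{d-1}_R$, and $\widehat M$ consists of the functions that are integral
wherever all elements of $M$ are integral.

Let $f_1,\ldots,f_d$ be a basis for $M$, and let $w$ be the least integer
prime to $p$ with $w \ge 3d^2$. The {\em test points} of $M$ are the zeros
on $C$ of the forms $f_a^w - f_b^w$ for $a \ne b$.

\begin{Lemma}
\label{lem:test}
\begin{enumerate}
\item In the definitions of $\rad M$ and $\widehat M$ it suffices to let $Q$
run over the test points.
\item If $\rad M = \pi M$ then some test point is defined over an unramified
extension of $K_\gp$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
We work over $R^\sh$. Let $Y$ be the normalisation of the closure of $C$ in
$\PP^{d-1}$. It has at most $d$ components. Since $C$ has genus one, the
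incidence graph of components and their intersection points has at most one
cycle. So there are at most $d$ intersection points.

Let $\Gamma$ be a component, and $\Omega \subset \Gamma$ a finite set that
contains the intersection points and satisfies $|\Omega| + d < w$. Choose
$a,b$ so that $f_a$ is non-zero and $u = f_b/f_a$ is non-constant on
$\Gamma$. There are at most $d$ zeros of $f_a$ on the normalisation of
$\Gamma$. So for some $w$th root of unity $\zeta$ there is a point
$y \in \Gamma \setminus \Omega$ with $f_a(y) \ne 0$ and $u(y) = \zeta$. The
divisor of $u - \zeta$ is horizontal near $y$. Hence some test point $Q$
reduces to $y$.

(i) Given $f \ne 0$, let $\Omega$ consist of the intersection points and the
reductions of the zeros of the sections $f$ and $1$. Then
$|\Omega| \le 3d$. Near $y$ the divisors of these two sections are
multiples of the fibre. Since $Y$ is normal it follows that
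\[ v_M(f,Q) = \nu_\Gamma(f) - \min_{f' \in M} \nu_\Gamma(f'), \]
and likewise with $1$ in place of $f$. So if $f$ passes the test for
$\rad M$ then it vanishes on every component. If it passes the test for
$\widehat M$ then it has no pole on the open subset of $Y$ where the section
$1$ is non-vanishing, and so is regular there.

(ii) Since $k$ is perfect, the reduced special fibre of the closure spans
$\PP^{d-1}$ over $\overline k$. It is connected, so has degree at least
$d - 1 > d/2$. Hence one of its components has multiplicity $1$. Let
$\Gamma$ be the component of $Y$ above it. This has multiplicity $1$ and
maps birationally to its image, so we may choose $u$ with $du \ne 0$ on
$\Gamma$. Let $\Gamma$ have geometric genus $g$ and arithmetic genus
$g' \le d^2/2$. It has at most $g'-g$ singular points, and $du$ has at most
$2g-2+2d$ zeros. We let $\Omega$ consist of these and the intersection
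points, so that $|\Omega| + d \le d^2 + 4d < w$. Then $u$ is \'etale at $y$
as a map to the affine line over $R^\sh$, and Hensel's lemma gives a
$K^\sh$-point with $u = \zeta$.
\end{Proof}

The test points form a finite $K$-scheme of polynomially bounded degree.
For each of its residue fields we compute a $p$-maximal order, the radical
$\mathfrak r$ of $\pi$, and the fractional ideal generated by the values of
$f_1,\ldots,f_d$. The conditions in Lemma~\ref{lem:test}(i) then become
linear congruences. For $\widehat M$ they are imposed only at the primes
where the value of $1$ generates this fractional ideal, and these are
separated from the others by taking greatest common divisors. So we can
compute $\rad M$, and the intersection of $\widehat M$ with any given
lattice. We can also compute the product of the unramified primes above
$\gp$, which is $\mathfrak r(\mathfrak r + \pi \mathfrak r^{-1})^{-1}$.

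\begin{Lemma}
\label{lem:point}
Suppose we are given an \'etale $K$-algebra $L'$, a point $P \in C(L')$, an
order $B' \subset L'$, and a proper ideal $\gu \ni \pi$ such that $B'$ is
\'etale over $R$ at every prime containing $\gu$. Then we can compute a flat
lattice of level $0$.
\end{Lemma}
\begin{Proof}
Use $P$ to identify $C$ over $L'$ with a minimal Weierstrass equation for
$E$, in co-ordinates $x,y$. Write each $g \in \LL(D)$ as
$(a_g(x) + b_g(x) y)/e(x)$. We take the denominator $e \in B'[x]$ to be
independent of $g$, and such that $a_g, b_g \in B'[x]$ for
$g \in \Lambda_1$. At a prime $\mathfrak P \supset \gu$, the special fibre of
the Weierstrass equation defines the valuation
\[ g \mapsto \min(v_{\mathfrak P}(a_g), v_{\mathfrak P}(b_g))
- v_{\mathfrak P}(e), \]
where the valuation of a polynomial is the least valuation of a coefficient.
Since $X$ commutes with \'etale base change, this is $\nu_\Gamma$ for a
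component $\Gamma$ of $X$. Let $\Sigma$ be the set of components obtained in
this way, and $\mathfrak e$ the ideal generated by the coefficients of $e$.
By Lemma~\ref{lem:bound},
\begin{equation}
\label{cong}
\Lambda_\Sigma = \pi^{-N} \{ g \in \Lambda_1 : a_g \equiv b_g \equiv 0
\bmod (\pi^N \mathfrak e + \gu^s) \},
\end{equation}
where $s$ is at least the length of $B'/\pi^N\mathfrak e$. We solve these
congruences and apply Lemma~\ref{lem:sigma}.
\end{Proof}

The following procedure resembles that of \cite[Theorem 3.1]{F3}, with the
span of the whole reduced fibre in place of the span of the singular locus.

\begin{Theorem}
\label{thm:sol}
We can decide whether $C(K^\sh) \ne \emptyset$, and if so compute a flat
lattice of level $0$, by starting with $M = \Lambda_1$ and repeating the
following steps.
\begin{description}
\item[Step 1] If $M \not\subset \pi^{-N}\Lambda_1$, report that
$C(K^\sh) = \emptyset$ and stop.
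\item[Step 2] If $M$ has an unramified test point, apply
Lemma~\ref{lem:point} and stop.
\item[Step 3] Replace $M$ by $\pi^{-1} \rad M$.
\end{description}
\end{Theorem}
\begin{Proof}
By Lemma~\ref{lem:test}(ii), Step 3 strictly enlarges $M$. So it is carried
out at most $nN+1$ times. Every $M$ lies between $\Lambda_1$ and
$\pi^{-N-1}\Lambda_1$, and so has polynomial size.

If $C(K^\sh) \ne \emptyset$ then $X$ has a component $\Gamma$ of
multiplicity $1$, and $\nu_\Gamma$ takes integer values. Suppose
$1 \in M \subset \Lambda_{\{\Gamma\}}$, as holds at the start. Each
$f \in \rad M$ vanishes at the centre of $\nu_\Gamma$ on the closure of $C$,
so $\nu_\Gamma(f) \ge 1$. Hence Step 3 preserves this condition. By
Lemma~\ref{lem:bound} we never stop in Step 1.
\end{Proof}

\section{Insoluble models}
\label{sec:insol}

We now suppose $C(K^\sh) = \emptyset$. Write $X_k = mF$, where the
multiplicities in $F$ have no common factor. Over $R^\sh$, either $F$ is
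integral, or its components are $(-2)$-curves forming an affine Dynkin
diagram. In both cases $F$ has a component of multiplicity $1$. Since $k$ is
perfect and $X_k$ has no smooth point, we have $m \ge 2$. We also write $F$
for its pull-back to any blow-up of $X$.

The algorithm passes from $\Lambda(\omega)$ to $\Lambda(\pi\omega)$, lowering
the level by one each time. As in Tate's algorithm, we locate a singular
point and divide the functions that vanish there by $\pi$. For admissible
$\omega$ we put
\[ \Lambda^\flat(\omega) = \{ g \in \Lambda(\omega) :
\Res(g\omega) \in \widetilde B^\vee \}. \]
This lattice meets $K$ in $R$. By Lemma~\ref{lem:suff}(i) its module of
residues is all of $\widetilde B^\vee_0$.

\begin{Lemma}
\label{lem:step}
Suppose $\pi\omega$ is admissible, and let
$\gm = A(\omega) \cap \pi A(\pi\omega)$. Then $A(\omega)/\gm = k$ and
$\Lambda^\flat(\pi\omega) = R + \pi^{-1}(\Lambda^\flat(\omega) \cap \gm)$.
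\end{Lemma}
\begin{Proof}
We may take $Y(\omega)$ to dominate $Y(\pi\omega)$. Then
$A(\omega) \subset A(\pi\omega)$ and
$B_{Y(\omega)}^\vee \subset B_{Y(\pi\omega)}^\vee$. So for
$g \in \Lambda(\omega)$ there exists $g' \in \Lambda(\pi\omega)$ with
$\Res(g\omega) = \Res(g'\pi\omega)$. The difference $g - \pi g'$ lies in
$K \cap A(\pi\omega) = R$. Since $\Lambda(\omega)$ generates $A(\omega)$, this
proves the first statement. In the second, the right hand side is contained
in the left. Both meet $K$ in $R$, and they have the same residues.
\end{Proof}

\begin{Lemma}
\label{lem:locate}
In the situation of Lemma~\ref{lem:step}, let $\Lambda = \Lambda(\omega)$ and
$M' = \pi^{-1}\rad(\Lambda^2)$. Then
$\Lambda \cap \gm = \Lambda \cap \rad M'$.
\end{Lemma}
\begin{Proof}
We may work over $R^\sh$. Let $Y = Y(\omega)$ and $Z = -\dvs_Y(\omega)$. Let
$\phi : Y \to \CC \subset \PP^{n-1}_R$ be the morphism given by $\Lambda$,
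and $x \in \CC$ the point defined by $\gm$.

We first show that $\phi(Z) = \{x\}$. On $X$ the divisor $-\dvs_X(\omega)$ is
supported on the whole fibre, since $\pi\omega$ is admissible. Its support
stays connected under each blow-up, because the exceptional curve is omitted
only when the centre is a regular point of this divisor. So $Z$ is connected
and disjoint from $\Db$, and is therefore contracted to a point. This point
is $x$, since $\gm \subset \pi A(\pi\omega)$ vanishes on the components of
$X$.

Let $Q \in C(\overline K_\gp)$ reduce to $y \in Y$ with $\phi(y) \ne x$.
Choose a hyperplane through $\phi(y)$ that misses $x$ and contains no
component of $\CC_k$. Its pull-back $H$ to $Y$ is linearly equivalent to
$\Db$ and disjoint from $Z$. The images of $H$ in $\CC$ and in $X$ are
finite over $R$, so $\OO(\Db)$ and $\OO(F)$ are trivial on $H$. Hence so is
$\MM = \OO(2\Db - Z - F)$. Since $\MM(-H) \cong \omega_Y(\Db - F)$,
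Lemma~\ref{lem:van} shows that $\MM$ has a global section $f$ that generates
it at $y$. We have $f \in \Lambda^2$ by Lemma~\ref{lem:suff}(i). As a section
of $\OO(2\Db)$ it vanishes on every component, and its divisor near $y$ is
$F$. So $f \in \rad(\Lambda^2)$ and $v_{\Lambda^2}(f,Q) = 1/m$. It follows
that $v_{M'}(g,Q) \ge 1 - 1/m > 0$ for all
$g \in \Lambda \subset \Lambda^2$.

If instead $Q$ reduces to $x$ and $g \in \Lambda \cap \gm$, then
$v_{M'}(g,Q) \ge v_{\Lambda^2}(g,Q) > 0$. Therefore
$\Lambda \cap \gm \subset \rad M'$.

Finally $\rad(\Lambda^2) \subset \gm$, and so
$1 \in M' \subset A(\pi\omega)$. Any $Q$ that reduces to a point of
$Y(\pi\omega) \setminus \Db$ shows that $1 \notin \rad M'$. Since
$\Lambda/(\Lambda \cap \gm) = k$, the lemma follows.
\end{Proof}

\begin{Lemma}
\label{lem:hull}
If $\omega$ is admissible and $M = \Lambda^\flat(\omega)$ then
$\widehat M = \Lambda(\omega)$.
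\end{Lemma}
\begin{Proof}
Let $Y = Y(\omega)$ and $B = B_Y$. We claim that
$B \widetilde B^\vee_0 = \widetilde B^\vee$. The trace identifies
$\widetilde B^\vee/\widetilde B^\vee_0$ with $R$. So if the claim fails then
\[ B \widetilde B_0^\vee + \pi \widetilde B^\vee
= \{ \rho \in \widetilde B^\vee : \Tr \rho \in \pi R \}. \]
The dual lattice $\widetilde B + \pi^{-1}R$ is then a $B$-module, and so
$B \subset R + \pi\widetilde B$. But an equation for $F$ on the semi-local
scheme $\Db$ is an element $\varpi \in B$ with $\varpi^m \in \pi B^\times$.
Since $m \ge 2$, it cannot lie in $R + \pi \widetilde B$. This proves the
claim.

Let $y \in \Db$ be a closed point, $\gm_y \subset \OO_{Y,y}$ the maximal
ideal, and $t$ a local equation for $\Db$. Let $\gc \subset \OO_{Y,y}$ be the
annihilator of $\widetilde B_y/B_y$. Since $B^\vee$ is invertible we have
$\widetilde B_y^\vee = \gc B_y^\vee$. The map $g \mapsto \Res(g\omega)$
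identifies $t^{-1}\OO_{Y,y}/\OO_{Y,y}$ with $B_y^\vee$. As $1 \in M$, the claim
gives $M \OO_{Y,y} = t^{-1}\gc$.

The module $\widetilde B_y$ is Cohen--Macaulay of dimension $1$ over the
regular local ring $\OO_{Y,y}$ of dimension $2$. So it has a minimal
presentation by a square matrix with entries in $\gm_y$, and we may take $1$
as one of the generators. The determinant is a unit times $t$, as we see by
localising in codimension $1$. Deleting the row for the generator $1$ gives
a presentation of $\widetilde B_y/B_y$, whose maximal minors lie in $\gc$.
Expanding along that row gives $t \in \gm_y\gc$. Hence $1 \in \gm_y M$.

It follows that the elements of $M$ are all integral at a point
$Q \notin D$ if and only if $Q$ reduces to a point of $Y \setminus \Db$.
Since $Y$ is normal, a function in $\LL(D)$ is integral at all such $Q$ if
and only if it is regular on $Y \setminus \Db$.
\end{Proof}

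\begin{ProofOf}{Theorem~\ref{thm:local}}
By Theorems~\ref{thm:exist} and~\ref{thm:sol} we may assume
$C(K^\sh) = \emptyset$. Starting with $\omega = \omega_1$ and
$\Lambda = \Lambda_1$, we repeat the following steps.
\begin{description}
\item[Step 1] Compute $M' = \pi^{-1}\rad(\Lambda^2)$ and
\[ M = R + \pi^{-1} \{ g \in \Lambda \cap \rad M' :
\Res(g\omega) \in \widetilde B^\vee \}. \]
\item[Step 2] Compute $\Lambda' = \widehat M \cap \pi^{-N}\Lambda_1$.
\item[Step 3] If $\Lambda'$ is a Weierstrass lattice for $\pi\omega$, replace
$(\omega,\Lambda)$ by $(\pi\omega,\Lambda')$. Otherwise output $\Lambda$ and
stop.
\end{description}
The test in Step 3 takes polynomial time, since by Lemma~\ref{lem:ce} the
only candidate for $B$ is the ring of multipliers of
$\Res(\Lambda'\pi\omega)^2$.

Suppose that $\omega$ is admissible and $\Lambda = \Lambda(\omega)$, as holds
at the start. If $\pi\omega$ is admissible then
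$M = \Lambda^\flat(\pi\omega)$ by Lemmas~\ref{lem:step} and~\ref{lem:locate}.
So $\Lambda' = \Lambda(\pi\omega)$ by Lemmas~\ref{lem:hull}
and~\ref{lem:bound}, and the test is passed. If $\pi\omega$ is not admissible
then Lemmas~\ref{lem:W} and~\ref{lem:nec} show that the test is failed, and
that the flat lattice $\Lambda$ is minimal. There are at most
$\delta/12 + 1$ iterations, and each $\Lambda$ has polynomial size by
Lemma~\ref{lem:bound}.
\end{ProofOf}

\section{Global minimisation}
\label{sec:global}

We now take $K = \Q$. We must find unramified points at all prime factors of
an integer $q$ at once, although we cannot factor $q$, or even assume it is
square-free. The first lemma is due to Buchmann and Lenstra \cite{BL}. We
include a proof of the form we need. A {\em proper divisor} of $q$ is one
strictly between $1$ and $q$.

\begin{Lemma}
\label{lem:BL}
Let $L'$ be an \'etale $\Q$-algebra, and $q>1$ an integer whose prime factors
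all exceed $\dim L'$. We can compute either a proper divisor of $q$, or an
order $B \subset L'$ such that for every prime $p \mid q$,
\begin{equation}
\label{tame}
B \otimes \Z_p^\sh \cong \prod_i \Z_p^\sh[t]/(t^{e_i} - q),
\end{equation}
where the list of integers $e_i$ does not depend on $p$. In the second case
we can compute an ideal $\gu \ni q$ that generates $(q)$ in the factors with
$e_i = 1$, and $(1)$ in the others.
\end{Lemma}
\begin{Proof}
Start with any order $B$ and let $\ga = B \cap qB^\vee$. While
$(\ga : \ga) \ne B$, replace $B$ by $(\ga : \ga)$ and recompute $\ga$. All
these orders lie between the first one and its dual, so this takes
polynomial time. We then test whether $B/\ga$, $(B:\ga)/B$ and
$B/(\ga^j + qB)$, for $j \le \dim L'$, are free over $\Z/q\Z$. If one is not,
then one of its invariant factors is a proper divisor of $q$.

Suppose they are all free. Let $W = \Z_p^\sh$, and let $A$ be a local factor
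of $B \otimes W$, of rank $e<p$. We keep the name $\ga$ for $\ga A$. The trace
form on $A/\ga$ is perfect over $W/qW$, whereas the trace form on $A/pA$ has
rank $1$. So $A/\ga = W/qW$. If $\ga$ is not invertible then
$\ga(A:\ga) \subset \ga + pA$, and so
$(q/p)(A:\ga) \subset (\ga:\ga) = A$. This is impossible, since
$(A:\ga)/A$ is non-zero and free over $W/qW$. Hence $\ga = tA$ for some $t$,
and $A = W[t]$. By Newton's identities the characteristic polynomial of $t$
has all its lower coefficients divisible by $q$. Its constant term is $q$
times a unit, since $A/tA = W/qW$. So $t^e \in qA^\times$, and by Hensel's
lemma we may rescale $t$ so that $t^e = q$.

The ranks of the modules $B/(\ga^j + qB)$ are $\sum_i \min(e_i,j)$, and these
determine the $e_i$. Finally we take $\gu = \ga(\ga + q\ga^{-1})^{-1}$.
\end{Proof}

Let $c_4$, $c_6$ and $\Delta_E$ be the invariants of a global minimal
equation for $E$. Call $q>1$ {\em prepared} if it is not a perfect power, and
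each non-zero one of these invariants is a power of $q$ times an integer
prime to $q$. If $q$ is not prepared then we can compute a proper divisor.
For prepared $q$, let $q^s$ be the power occurring in $\Delta_E$, put
$r = 12 \max(s,1)$, and let
\[ \FF = \{ P \in C : nrP \sim rD \}. \]
This is a torsor under $E[nr]$. It is the product of its quotients
$\FF_l = \FF/E[nr/l^a]$, where $l$ runs over the primes dividing $nr$ and
$l^a$ is the exact power. Each $\FF_l$ is a torsor under $E[l^a]$.

\begin{Lemma}
\label{lem:flex}
Let $q$ be prepared. Suppose that $p > (nr)^2$ and $C(\Q_p) \ne \emptyset$ for
every prime $p \mid q$. If an order in the co-ordinate ring of $\FF_l$
satisfies~(\ref{tame}), then some $e_i$ is equal to $1$.
\end{Lemma}
\begin{Proof}
For $p \mid q$ let $w_p = v_p(q)$. Since $q$ is not a perfect power, the $w_p$
have no common factor. Let $\sigma_p$ be a topological generator of tame
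inertia at $p$. The $i$th factor in~(\ref{tame}) contributes $e_i$ points of
$\FF_l$, which $\sigma_p$ permutes in cycles of length $e_i/\gcd(e_i,w_p)$.

Since $p \ge 5$, the eigenvalues of $\sigma_p$ on the Tate module $T_l E$ are
roots of unity of exact order $\rho_p$, where $\rho_p$ is the denominator of
$\min(v_p(c_4)/4, v_p(c_6)/6)$. Indeed $\rho_p$ is $1$ for semistable
reduction, $2$ for additive and potentially multiplicative reduction, and
the order of the image of inertia for potentially good reduction. As $q$ is
prepared, there is an integer $\rho$ with $\rho_p = \rho/\gcd(\rho,w_p)$ for
all $p \mid q$.

First suppose $\rho$ has a prime factor $l' \ne l$. Choose $p$ with
$l' \nmid w_p$. Then $l' \mid \rho_p$, so $\sigma_p - 1$ is invertible on
$E[l^a]$. Hence $\sigma_p$ has exactly one fixed point on the torsor $\FF_l$.
But the $i$th factor contributes either $0$ or $e_i$ fixed points. So some
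$e_i$ is $1$.

Now suppose $\rho$ is a power of $l$, possibly $1$. For every $p \mid q$ the
element $\sigma_p^\rho$ is unipotent on $T_l E$. So $\sigma_p$ acts with
$l$-power order on $E[l^a]$, and hence on $\FF_l$. Thus $e_i/\gcd(e_i,w_p)$ is
a power of $l$ for every $p$, and so each $e_i$ is a power of $l$.

Choose $p$ with $l \nmid w_p$. Identify $C$ with $E$ over $\Q_p$, and let
$P_0$ be the sum of the points of $D$. Then $\FF_l = [l^a]^{-1}(rP_0)$. The
geometric component group at $p$ has order either dividing $12$ or equal to
$sw_p$, so its $l$-part is killed by $r$. The group of points of non-singular
reduction in $E(\Q_p^\sh)$ is $l$-divisible. Therefore
$rP_0 \in l^a E(\Q_p^\sh)$, and $\sigma_p$ has a fixed point on $\FF_l$. This
means that some $e_i$ divides $w_p$. Being a power of $l$, it is $1$.
\end{Proof}

\begin{ProofOf}{Theorem~\ref{thm:global}}
We compute $c_4$ and $c_6$ by rescaling any differential $\omega$ so that
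$\Delta(C,\omega) = \Delta_E$. We apply Remark~\ref{rem:start} over $\Z$, with
an order of the form $\Z[\theta]$, which is Gorenstein. This gives a
$\Z$-lattice $\Lambda_0$ that is flat at every prime. Its discriminant is a
non-zero integer $\Delta_0$, and it has level $0$, and so is minimal, at
every prime not dividing $\Delta_0$.

We use Theorem~\ref{thm:local} at the primes with $C(\Q_p) = \emptyset$, and
at the primes $p \le (12 n \log_2 |2\Delta_E|)^2$. Let $q_0$ be obtained by
removing all these primes from $|\Delta_0|$. We maintain a list of pairwise
coprime integers $q>1$ whose prime factors are together those of $q_0$.
Whenever we find a proper divisor $q'$ of some $q$, we replace $q$ by a
coprime base for $q'$ and $q/q'$, and start again on the new entries. This
either lengthens the list or at least halves the product of its entries, and
that product always divides $q_0$. So it happens at most $2\log_2 q_0$ times.

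Consider an entry $q$, which we may assume is prepared. Its prime factors
exceed $(nr)^2 = \deg \FF$, since $s \le \log_2|\Delta_E|$. We compute $\FF$ as
the zero scheme of the Wronskian of a basis for $H^0(C,\OO(r))$. The
difference map $\FF \times \FF \to E[nr]$ gives the equivalence relation
defining $\FF_l$, and we find the co-ordinate ring of $\FF_l$ by linear
algebra. We apply Lemma~\ref{lem:BL} to each of these rings. Unless a proper
divisor of $q$ appears, we obtain orders $B_l$ and ideals $\gu_l$.

Now $B' = \bigotimes_l B_l$ is an order in the co-ordinate ring $L'$ of $\FF$.
It is \'etale over $\Z$ at every prime containing $\gu = \sum_l \gu_l B'$. By
Lemma~\ref{lem:flex} there is such a prime above each $p \mid q$. So the
inclusion $\FF \subset C$ is a point of $C(L')$ that satisfies the hypotheses
of Lemma~\ref{lem:point} at every $p \mid q$.

For each such $p$, the starting lattice of Section~\ref{sec:alg} has size
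bounded by a fixed polynomial in the length of the input and $\log q$. By
Lemma~\ref{lem:bound} we can therefore choose a single polynomially bounded
$N$ such that, for all $p \mid q$, the lattice $\Lambda_\Sigma$ at $p$ is
contained in $q^{-N}\Lambda_0 \otimes \Z_{(p)}$. We solve the
congruences~(\ref{cong}) over $\Z$, using the global minimal equation for
$E$, with $q$ and $\Lambda_0$ in place of $\pi$ and $\Lambda_1$. The result is
a $\Z$-lattice that is flat of level $0$ at each $p \mid q$, and agrees with
$\Lambda_0$ at all other primes.

We have now computed polynomially many lattices, which modify $\Lambda_0$ at
pairwise coprime moduli. The Chinese remainder theorem combines them into
one $\Z$-lattice that is flat and minimal at every prime. By
Theorem~\ref{thm:exist}(ii) its level is $0$ wherever
$C(\Q_p) \ne \emptyset$.
\end{ProofOf}

\begin{thebibliography}{MMM}
\frenchspacing

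\bibitem[BE]{BE}
D.A. Buchsbaum and D. Eisenbud,
Algebra structures for finite free resolutions, and some structure theorems
for ideals of codimension 3,
{\em Amer. J. Math.} {\bf 99} (1977), 447--485.

\bibitem[BL]{BL}
J.A. Buchmann and H.W. Lenstra, Jr.,
Approximating rings of integers in number fields,
{\em J. Th\'eor. Nombres Bordeaux} {\bf 6} (1994), 221--260.

\bibitem[CE]{CE}
G. Casnati and T. Ekedahl,
Covers of algebraic varieties I. A general structure theorem, covers of
degree 3, 4 and Enriques surfaces,
{\em J. Algebraic Geom.} {\bf 5} (1996), 439--460.

\bibitem[CFS]{CFS}
J.E. Cremona, T.A. Fisher and M. Stoll,
Minimisation and reduction of 2-, 3- and 4-coverings of elliptic curves,
{\em Algebra \& Number Theory} {\bf 4} (2010), 763--820.

\bibitem[F1]{F1}
T.A. Fisher,
The invariants of a genus one curve,
{\em Proc. Lond. Math. Soc.} (3) {\bf 97} (2008), 753--782.

\bibitem[F2]{F2}
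T.A. Fisher,
{\em Finding rational points on elliptic curves using 6-descent and
12-descent}, \url{arXiv:0711.3774}

\bibitem[F3]{F3}
T.A. Fisher,
{\em Minimisation and reduction of 5-coverings of elliptic curves},
\url{arXiv:1112.5131}

\bibitem[FR]{FR}
T.A. Fisher and L. Radi\v{c}evi\'c,
{\em Computing structure constants for rings of finite rank from minimal free
resolutions}, \url{arXiv:2109.07845}

\bibitem[Le]{Len}
H.W. Lenstra, Jr.,
Algorithms in algebraic number theory,
{\em Bull. Amer. Math. Soc.} {\bf 26} (1992), 211--244.

\bibitem[Li]{Liu}
Q. Liu,
{\em Algebraic geometry and arithmetic curves},
Oxford Graduate Texts in Mathematics {\bf 6}, Oxford University Press, 2002.

\bibitem[R]{Rad}
L. Radi\v{c}evi\'c,
{\em Capitulation discriminants of genus one curves},
\url{arXiv:2212.00838}

\bibitem[Sa]{Sa}
M. Sadek,
{\em Minimal genus one curves}, \url{arXiv:1002.0451}

\bibitem[Si]{Sil}
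J.H. Silverman,
{\em Advanced topics in the arithmetic of elliptic curves},
Graduate Texts in Mathematics {\bf 151}, Springer-Verlag, New York, 1994.

\end{thebibliography}
\end{document}
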